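\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={16.5cm,24.5cm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\dual}{\mathbf{D}}
\newcommand{\grad}{\nabla}
\newcommand{\ds}{d^\star}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\dive}{div}

\newtheorem*{hpth}{Hypothesis $\G(a)$}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{The critical growth rate for annealing diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a potential $V$ on $\R^d$ must grow for the annealing diffusion with temperature $c/\ln t$ to find its minimum. Let $d\geq2$, and suppose that $c$ exceeds the depth $\ds$ of the deepest non-global well. A lower bound $V(x)\geq g(|x|)$ guarantees convergence if and only if $g(r)-\frac{cd}{2}\ln\ln r$ is unbounded above as $r\to\infty$. This answers a question of Fournier, Monmarch\'e and Tardif. The sufficient condition only involves the volume of the sublevel sets of $V$, and contains the convergence theorems of Zitt and of Fournier and Tardif. For one-dimensional or radial potentials, the critical constant is $\frac{c(d-2)}{2}+\ds$. The proofs rely on a time-reversal inequality for the heat absorbed by the process.
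\end{abstract}

\section*{Introduction}

Simulated annealing looks for the minimum of a function $V$ by following its gradient flow, in the presence of a noise that is slowly switched off. On $\R^d$ it is modelled by the equation
\[
dX_t=\sqrt{\sigma(t)}\,dB_t-\tfrac12\grad V(X_t)\,dt,\qquad X_0\sim m_0 .
\]
Throughout the paper, the temperature $\sigma$ is smooth, positive, non-increasing, and equal to $c/\ln t$ for large $t$, with $c>0$. A \emph{potential} is a $C^1$ function that tends to $+\infty$ at infinity. The initial law is arbitrary.

\begin{dfn}
The annealing process converges if $V(X_t)\to\min V$ in probability. When the global minimizer is unique, this means that the law of $X_t$ tends to the Dirac mass at that point.
\end{dfn}

Two things may go wrong. First, the process may freeze in a local minimum. This is governed by the depth
\[
\ds=\sup_{x\in\R^d}\ \inf_\gamma\ \bigl(\max_\gamma V-V(x)\bigr),
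\]
where $\gamma$ ranges over the continuous paths from $x$ to the set of global minimizers. The role of the condition $c>\ds$ goes back to Hajek \cite{Haj88} for finite spaces, and to Holley, Kusuoka and Stroock \cite{HKS89} for compact manifolds. Second, the process may wander off to infinity, and growth conditions are needed to prevent this.

Chiang, Hwang and Sheu \cite{CHS87}, Royer \cite{Roy89} and Miclo \cite{Mic92} assumed, among other things, that $|\grad V|\to\infty$. Using weak Poincar\'e inequalities, Zitt \cite{Zit08} reached potentials with $V(x)\geq(\ln|x|)^m-C$ for some $m>1$. He assumed a bounded gradient, $\Delta V\leq0$ at infinity, a unique non-degenerate minimum, and a condition on the paths leading to it. To our knowledge, the best general result is the following one, stated in \cite{FT21} for the time-changed equation \eqref{eq:Y} below.

\begin{thm}[N.~Fournier and C.~Tardif]\label{thm:FT}
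If $V$ is a $C^\infty$ potential, $\int e^{-\alpha V}dx<\infty$ for some $\alpha>0$, and $c>c_*$, then the annealing process converges.
\end{thm}

Here $c_*\geq\ds$ is the constant of \cite{HKS89}, which also counts the barriers between distinct global minimizers.

Much slower growth is sometimes enough. Fournier, Monmarch\'e and Tardif \cite{FMT21} proved convergence when $d\geq2$, $c>c_*$ and $x\cdot\grad V(x)\geq a/\ln|x|$ at infinity, with $a>c(d-2)/2$. They showed that this constant cannot be lowered for $d\geq3$. They asked for the minimal growth rate, and left open whether the integrated condition $V(x)\geq a\ln\ln|x|$ suffices, even with a larger constant. It is also remarked in \cite{FT21} that the existence of a general growth condition is unclear.

\bigskip

We settle this question. Let $v(h)$ be the Lebesgue measure of $\{V\leq h\}$. Our only hypothesis depends on a real parameter $a$.

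\begin{hpth}[Growth of the sublevel sets]
\[
\limsup_{h\to\infty}\ \bigl(h-a\ln\ln v(h)\bigr)=+\infty .
\]
\end{hpth}

This hypothesis says nothing about the derivatives of $V$, and only concerns a sequence of levels. It is automatic when $a\leq0$, and it holds when $V(x)\geq a'\ln\ln|x|$ at infinity with $a'>a$. The integrability assumption of Theorem \ref{thm:FT} gives $v(h)\leq Ce^{\alpha h}$, so it implies $\G(a)$ for every $a$; so does Zitt's growth assumption. In contrast, $\G(a)$ allows doubly exponential volumes, for which no Gibbs measure is finite.

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $V$ be a potential satisfying $\G(cd/2)$. Then the trajectory of $X$ is almost surely bounded. If moreover $c>\ds$, the annealing process converges.
\end{thm}

When the problem is one-dimensional, the constant can be lowered by $c-\ds$.

\begin{thm}\label{thm:radial}
Suppose that $d=1$, or that $V$ is radial. If $c>\ds$ and $V$ satisfies $\G\bigl(\frac{c(d-2)}{2}+\ds\bigr)$, then the trajectory is almost surely bounded and the annealing process converges.
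\end{thm}

For instance, on the line no growth rate is needed when $c\geq2\ds$. The next result shows that ``$=+\infty$'' cannot be replaced by ``$>-\infty$'' in the hypothesis of Theorem \ref{thm:main} when $d\geq2$, nor in that of Theorem \ref{thm:radial} when $\ds$ and the constant are positive.

\begin{thm}\label{thm:examples}
Let $c>0$.
\begin{enumerate}
\item Let $d\geq1$ and $0<b\leq c$, and suppose that $a=\frac{c(d-2)}2+b$ is positive. There is a smooth radial potential with $\ds=b$ and $V(x)=a\ln\ln|x|+O(1)$ at infinity, such that $|X_t|\to\infty$ with positive probability.
\item Let $d\geq2$. There is a smooth potential with $\ds=0$ and $V(x)=\frac{cd}2\ln\ln|x|+O(1)$ at infinity, for which the annealing process does not converge.
\end{enumerate}
Both potentials have a unique, non-degenerate global minimum, and the conclusions hold for every initial law.
\end{thm}

\begin{cor}\label{cor:iff}
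Let $d\geq2$, $c>0$, and let $g:\R_+\to\R$ be any function. The following are equivalent.
\begin{enumerate}
\item The annealing process converges for every potential such that $\ds<c$ and $V(x)\geq g(|x|)$ outside a compact set.
\item $\limsup_{r\to\infty}\bigl(g(r)-\frac{cd}{2}\ln\ln r\bigr)=+\infty$.
\end{enumerate}
\end{cor}

The integrated condition of \cite{FMT21} is therefore sufficient exactly when $a>cd/2$. In particular it is not sufficient for all $a>c(d-2)/2$.

Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:radial} proves Theorem \ref{thm:radial}, by applying the same method to a dual diffusion. The counterexamples are built in Section \ref{sec:examples}. The annexes contain a Poincar\'e inequality and some regularity and stability results.

\section{Confinement and convergence (main line of the proof)}\label{sec:main}

\subsection{A change of time}

Put $s(t)=\int_0^t\sigma$, $Y_{s(t)}=X_t$ and $\beta_{s(t)}=1/\sigma(t)$. For another Brownian motion, still denoted by $B$,
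\begin{equation}\label{eq:Y}
dY_t=dB_t-\tfrac12\beta_t\grad V(Y_t)\,dt .
\end{equation}
The function $\beta$ is smooth, positive and non-decreasing. Since $s(t)\sim ct/\ln t$, it satisfies
\begin{equation}\label{eq:beta}
\beta'_t\leq\frac{C}{1+t},\qquad \ln(1+t)=c\beta_t+O\bigl(\ln(2+\beta_t)\bigr).
\end{equation}
We use nothing else about $\beta$, so our results also hold for the schedules of \cite{FMT21,FT21}.

We normalize $\min V=0$. We write $\prob_{s,y}$ or $\prob_{s,p}$ for the law of the process started at time $s$ from a point $y$ or a density $p$. The constants $C$ may change from line to line, and $C/0=\infty$. The following fact is proved in Annex \ref{sec:regularity}.

\begin{lmm}\label{lmm:basic}
For every potential, \eqref{eq:Y} has a unique weak solution, which does not explode. For $t>s$, the law of $Y_t$ under $\prob_{s,y}$ is equivalent to Lebesgue measure.
\end{lmm}

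By the Markov property, any two initial laws give equivalent laws for $(Y_t)_{t\geq1}$. Hence almost sure boundedness, escape with positive probability, and convergence do not depend on the initial law. We may choose it as we like.

\subsection{A time-reversal inequality for the heat}

Given a function $\Phi_t(x)$ and a continuous path $\gamma$ starting at time $s$, define the \emph{heat}
\[
Q^\Phi_t=\Phi_t(\gamma_t)-\Phi_s(\gamma_s)-\int_s^t(\partial_r\Phi_r)(\gamma_r)\,dr .
\]
For $\Phi_t=\beta_tV$ we simply write $Q_t$. In this case
\[
V(\gamma_t)-\frac{Q_t}{\beta_t}=\frac1{\beta_t}\Bigl(\beta_sV(\gamma_s)+\int_s^t\beta'_rV(\gamma_r)\,dr\Bigr),
\]
and the derivative of the right-hand side is $Q_t\beta'_t/\beta_t^2$. Therefore, along every path,
\begin{equation}\label{eq:heat}
V(\gamma_t)=V(\gamma_s)+\frac{Q_t}{\beta_t}+\int_s^tQ_r\,\frac{\beta'_r}{\beta_r^2}\,dr .
\end{equation}

Here is the idea of the proof. The heat absorbed by the process should not exceed its gain in entropy, which is at most about $\frac d2\ln t$. By \eqref{eq:heat}, the process then cannot climb above $\frac{cd}{2}\ln\ln t$. The entropy computation of \cite{FT21} is an averaged form of this principle, in which the entropy is bounded using a finite Gibbs measure. We need a pathwise form. It combines the time-reversal identity of Jarzynski and Crooks \cite{Jar97,Cro99} with the forward--backward decomposition of Lyons and Zheng \cite{LZ88}.

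\begin{lmm}\label{lmm:key}
Let $0\leq s\leq t$, and let $\Phi$ be smooth and bounded on $[s,t]\times\R^d$, with bounded derivatives. Let $Y$ solve $dY_r=dB_r-\frac12\grad\Phi_r(Y_r)\,dr$, where $Y_s$ has a density bounded by $\kappa$ and supported in $\{|y|\leq\kappa\}$. Set $\ell=\sqrt{1+t}$ and $S_t=\sup_{s\leq r\leq t}|Y_r-Y_s|$. For every measurable $\phi\geq0$,
\begin{align}
\esp\bigl[e^{Q^\Phi_t}\phi(Y_t)\bigr]&\leq\kappa\int\phi(y)\,dy,\label{eq:keyA}\\
\esp\bigl[e^{Q^\Phi_t/2+S_t/\ell}\,\phi(Y_t)\bigr]&\leq C\Bigl(\int\phi(y)^2e^{-2|y|/\ell}\,dy\Bigr)^{1/2},\label{eq:keyB}
\end{align}
where $C$ depends only on $d$ and $\kappa$. The same bounds hold for $\Phi_t=\beta_tV$, where $V$ is any potential.
\end{lmm}

\begin{proof}
Let $\mathbb W$ and $\mathbb P$ be the $\sigma$-finite laws, on paths indexed by $[s,t]$, of Brownian motion and of the diffusion, both started from Lebesgue measure. The formulas of Girsanov and It\^o give
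\[
\frac{d\mathbb P}{d\mathbb W}=\exp\Bigl(-\frac12Q^\Phi_t+\int_s^t\Bigl(\frac14\Delta\Phi_r-\frac18|\grad\Phi_r|^2\Bigr)(\gamma_r)\,dr\Bigr).
\]
Reversing time in both $\gamma$ and $\Phi$ preserves $\mathbb W$ and the integral, and changes the sign of the heat. So, under $e^{Q^\Phi_t}\mathbb P$, the reversed path is the diffusion driven by the reversed $\Phi$ and started from Lebesgue measure. The law of $Y$ is at most $\kappa\mathbb P$, and \eqref{eq:keyA} follows.

For $s\leq r\leq t$, put
\[
M_r=\gamma_r-\gamma_s+\frac12\int_s^r\grad\Phi_{r'}(\gamma_{r'})\,dr',\qquad
\hat M_r=\gamma_r-\gamma_t+\frac12\int_r^t\grad\Phi_{r'}(\gamma_{r'})\,dr',
\]
and let $M^*$, $\hat M^*$ be the suprema of their norms. Under the law of $Y$, $M$ is a Brownian motion. Under $e^{Q^\Phi_t}\mathbb P$ and given $\gamma_t$, $\hat M$ is a Brownian motion run backwards from time $t$. Since $2(\gamma_r-\gamma_s)=M_r+\hat M_r-\hat M_s$, we have $2S_t\leq M^*+2\hat M^*$. Also $S_t\geq|Y_t|-\kappa$, whence
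\[
S_t\leq M^*+2\hat M^*-|Y_t|+\kappa .
\]
By the Cauchy--Schwarz inequality, the square of the left-hand side of \eqref{eq:keyB} is at most
\[
e^{2\kappa}\,\esp\bigl[e^{2M^*/\ell}\bigr]\cdot\kappa\int e^{4\hat M^*/\ell}\,\phi(\gamma_t)^2e^{-2|\gamma_t|/\ell}\,e^{Q^\Phi_t}\,d\mathbb P .
\]
As $t-s\leq\ell^2$, the exponential moments of $M^*/\ell$ and $\hat M^*/\ell$ are bounded. This proves \eqref{eq:keyB}. The last assertion follows by approximation, see Annex \ref{sec:regularity}.
\end{proof}

\subsection{From the heat to confinement}

For $s\geq0$, and $h$ such that $v(h)\geq3$, define
\[
\Gamma_s(h)=\int_s^\infty\min\Bigl\{\frac d2\ln(1+t),\ \ln v(h)\Bigr\}\frac{\beta_t'}{\beta_t^2}\,dt .
\]
Splitting the integral at $t=v(h)$ and using \eqref{eq:beta} gives the first of the following bounds. The second is immediate.
\begin{equation}\label{eq:Gamma}
\Gamma_0(h)\leq\frac{cd}{2}\ln\ln v(h)+C,\qquad \Gamma_s(h)\leq\frac{\ln v(h)}{\beta_s}.
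\end{equation}

\begin{prop}\label{prop:confinement}
Let $V$ be a potential and $p$ a bounded, compactly supported density. There is a constant $C$ such that, for all $s$ and $h$ as above,
\[
\prob_{s,p}\Bigl(\sup_{t\geq s}|Y_t|=\infty\Bigr)\leq\frac{C}{\bigl(h-\Gamma_s(h)-C\bigr)_+}.
\]
\end{prop}

\begin{proof}
Define
\[
\xi_t=\Bigl(Q_t-\frac d2\ln(1+t)\Bigr)_+,\qquad \tilde\xi_t=\bigl(Q_t-\ln v(h)\bigr)_+\ind{V(Y_t)\leq h}.
\]
Applying \eqref{eq:keyB} with $\phi=1$ and \eqref{eq:keyA} with $\phi=\ind{V\leq h}$, we get $\esp e^{\xi_t/2}\leq C$ and $\esp\tilde\xi_t\leq C$, uniformly in $s,t,h$. Consider the random set of bad times
\[
\bad=\{t\geq s:\ \xi_t>6\ln(1+t)\}.
\]
Since $\prob(t\in\bad)\leq C(1+t)^{-3}$, we have
\begin{equation}\label{eq:bad}
\int_\bad(1+t)\,dt<\infty\quad\text{almost surely.}
\end{equation}
Let $\theta$ be the first element of the closed set $\{t\geq s:\ t\notin\bad,\ V(Y_t)\geq h\}$, with $\theta=\infty$ if this set is empty.

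\emph{The time $\theta$ is unlikely to be finite.} If $t\in\bad$, then $Q_t\leq(1+d)\xi_t$. If $t\notin\bad$ and $t<\theta$, then $V(Y_t)<h$, so
\[
Q_t\leq\min\Bigl\{\frac d2\ln(1+t),\ln v(h)\Bigr\}+\xi_t+\tilde\xi_t .
\]
If $\theta<\infty$, we also have $Q_\theta\leq(6+d/2)\ln(1+\theta)\leq C\beta_\theta$. Identity \eqref{eq:heat} at time $\theta$ then yields
\[
h\leq C+\Gamma_s(h)+\int_s^\infty\bigl((1+d)\xi_t+\tilde\xi_t\bigr)\frac{\beta'_t}{\beta_t^2}\,dt .
\]
The last integral has expectation at most $C/\beta_0$. By Markov's inequality, $\prob(\theta<\infty)$ satisfies the announced bound.

\emph{The path is almost surely bounded on $\{\theta=\infty\}$.} Choose $R$ with $\{V\leq h\}\subset\{|y|\leq R\}$. On this event, $|Y_t|\leq R$ for all $t\notin\bad$, hence for arbitrarily large $t$. If the path is unbounded, there are arbitrarily late intervals $(t_1,t_2)\subset\bad$ during which $|Y|$ goes from $R$ to $R+1$ while staying between these values. By \eqref{eq:bad}, $t_2-t_1\leq1/t_1$ when $t_1$ is large. On the other hand, \eqref{eq:Y} gives
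\[
1\leq|B_{t_2}-B_{t_1}|+\tfrac12\beta_{t_2}(t_2-t_1)\sup_{|y|\leq R+1}|\grad V(y)| .
\]
The second term tends to $0$. So does the first, almost surely, by the Borel--Cantelli lemma. This is a contradiction.
\end{proof}

Under $\G(cd/2)$, the first bound in \eqref{eq:Gamma} makes the right-hand side of Proposition \ref{prop:confinement} arbitrarily small for $s=0$. This proves the first assertion of Theorem \ref{thm:main}. Using the second bound instead, and letting $s$ and then $h$ tend to infinity, we obtain for \emph{every} potential
\begin{equation}\label{eq:absorption}
\lim_{s\to\infty}\prob_{s,p}\Bigl(\sup_{t\geq s}|Y_t|=\infty\Bigr)=0 .
\end{equation}

\subsection{From confinement to convergence}

The next proposition completes the proof of Theorem \ref{thm:main}. It is a local version of the $L^2$ argument of \cite{HKS89}.

\begin{prop}\label{prop:convergence}
If $c>\ds$ and the trajectory is almost surely bounded, the annealing process converges.
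\end{prop}

\begin{proof}
Start from a density $p\in C_c^\infty(\R^d)$. Let $\Lambda$ be an open ball containing its support, and $\tau_\Lambda$ the exit time from $\Lambda$. Since $\prob(\tau_\Lambda=\infty)\to1$ as $\Lambda\uparrow\R^d$, it is enough to show that $\prob(V(Y_t)>\epsilon,\ \tau_\Lambda>t)\to0$ for each $\epsilon>0$.

Suppose first that $V$ is smooth. Let $w_t=e^{-\beta_tV}$, and write the density of the process killed at $\tau_\Lambda$ as $p_t=f_tw_t$. Then $\partial_tp_t=\frac12\dive(w_t\grad f_t)$, and $f_t=0$ on $\partial\Lambda$. So $N_t=\int_\Lambda f_t^2w_t$ satisfies
\begin{equation}\label{eq:energy}
N'_t=-\int_\Lambda|\grad f_t|^2w_t+\beta'_t\int_\Lambda Vf_t^2w_t .
\end{equation}
Fix $D\in(\ds,c)$ and $\eta\in(0,\epsilon)$. Since $\int f_tw_t\leq1$, Lemma \ref{lmm:poincare} in Annex \ref{sec:poincare} gives
\[
N_t\leq C_1e^{D\beta_t}\int_\Lambda|\grad f_t|^2w_t+C_1e^{\eta\beta_t}.
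\]
By \eqref{eq:beta}, $\beta'_te^{D\beta_t}\to0$. Hence, for $t$ larger than some $t_1$,
\[
N'_t\leq-\frac{e^{-D\beta_t}}{2C_1}\bigl(N_t-2C_1e^{\eta\beta_t}\bigr).
\]
Together with Gronwall's lemma on $[0,t_1]$, this gives $N_t\leq Ce^{\eta\beta_t}$ for all $t$. By the Cauchy--Schwarz inequality,
\[
\prob\bigl(V(Y_t)>\epsilon,\ \tau_\Lambda>t\bigr)\leq N_t^{1/2}\Bigl(\int_{\Lambda\cap\{V>\epsilon\}}w_t\Bigr)^{1/2}\leq Ce^{(\eta-\epsilon)\beta_t/2}.
\]

If $V$ is only $C^1$, fix a horizon $T$ and use the smooth approximations $V_k$ of Annex \ref{sec:regularity}. For large $k$ we have $\beta_T|V_k-V|\leq1/10$ on $\Lambda$. The Poincar\'e inequality for $V$ then gives the one for $V_k$ on $[0,T]$, with $2C_1$ in place of $C_1$. So the last bound holds on $[0,T]$ for the process driven by $V_k$, with a constant independent of $k$ and $T$, and we let $k\to\infty$.
\end{proof}

\section{The one-dimensional and radial cases}\label{sec:radial}

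In this section we prove Theorem \ref{thm:radial}. We set $b=\ds<c$ and $a=\frac{c(d-2)}{2}+b$.

\subsection{Reduction to a half-line}

Let $\varrho(y)=y$ if $d=1$, and $\varrho(y)=|y|$ otherwise. Then $\varrho(Y)$ is a one-dimensional diffusion. By Proposition \ref{prop:convergence} (and symmetry when $d=1$), it suffices to show that $\sup_t\varrho(Y_t)<\infty$ almost surely. Fix $r_0\geq1$ larger than the norm of every global minimizer. We will prove that
\begin{equation}\label{eq:recurrence}
\text{from any starting time and point, $\varrho(Y)$ almost surely visits $(-\infty,r_0]$.}
\end{equation}

This is enough. Indeed, let $p$ be the uniform density on $\{r_0\leq\varrho\leq r_0+1\}$. Running two copies of $\varrho(Y)$ independently until they meet, and together afterwards, shows that
\[
\prob_{s,y}\bigl(\sup\varrho(Y)=\infty\bigr)\leq\prob_{s,p}\bigl(\sup|Y|=\infty\bigr)\qquad\text{if }\varrho(y)\leq r_0 .
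\]
We apply the strong Markov property at the first visit to $(-\infty,r_0]$ after a large time, and conclude by \eqref{eq:absorption}.

For $x\geq0$, let $U(x)=V((r_0+x)e_1)$ and $J(x)=(d-1)\ln(1+x/r_0)$, where $e_1$ is the first basis vector. Until its hitting time $\tau_0$ of $0$, the process $\varrho(Y)-r_0$ has generator
\begin{equation}\label{eq:gen}
L_t=\tfrac12e^{\Phi_t}\partial_x\bigl(e^{-\Phi_t}\partial_x\bigr),\qquad\Phi_t=\beta_tU-J .
\end{equation}
A path going to a global minimizer crosses all the intermediate values of $\varrho$. Consequently
\begin{equation}\label{eq:mono}
U\geq0,\qquad U(y)\geq U(x)-b\quad\text{for }0\leq x\leq y,\qquad0\leq J(x)\leq(d-1)\ln(1+x).
\end{equation}
Fix $K$ such that $K>cd$ and $K(1-b/c)>d+1$. In the rest of the section, $\prob_{t,x}$ refers to the diffusion \eqref{eq:gen}.

\begin{prop}\label{prop:halfline}
Let $U,J$ be smooth even functions on $\R$, constant outside a compact set and satisfying \eqref{eq:mono}. Let $x_0>0$, $R\geq3$ and $T=R^K$, and suppose that $U\geq H$ on $[R,\infty)$, where $H>U(0)+b+1$. Then
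\[
\prob_{0,x_0}(\tau_0>6T)\leq\epsilon(R)+\frac{C}{(H-a\ln\ln R-C)_+},
\]
where $\epsilon(R)\to0$ as $R\to\infty$. Both $C$ and $\epsilon(\cdot)$ depend on $U$ and $J$ only through $b$ and an upper bound for $U$ on $[0,x_0]$.
\end{prop}

Let us deduce \eqref{eq:recurrence}. A shift of time preserves \eqref{eq:beta}, so we may start at time $0$. If $U(y)<h-b$, then $U<h$ on $[0,y]$, so $v(h)\geq y$. Thus $U\geq h-b$ on $(v(h),\infty)$. We take $R=v(h)+1$ and $H=h-b$.

To meet the smoothness assumptions, mollify $\min\{U((x-2/k)_+),k\}$ at scale $1/k$, and extend the result evenly from $\R_+$. Do the same for $J$. These operations preserve \eqref{eq:mono} and, for large $k$, the lower bound $H$ on $[R,\infty)$. The drifts converge on $(0,\infty)$, pointwise and boundedly on bounded sets. By Girsanov's theorem the killed processes converge in total variation on $[0,6T]$, so the bound of Proposition \ref{prop:halfline} holds for the original $U$ and $J$. Under $\G(a)$ it tends to $0$ along a sequence of levels $h\to\infty$. Hence $\prob_{0,x_0}(\tau_0=\infty)=0$.

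It remains to prove the proposition. Let $x_1\in(0,R)$ be the first positive point where $U=H-b-1$. Then $U\leq H-b-1$ on $[0,x_1]$, and $U\geq H-2b-1$ on $[x_1,\infty)$. The proposition is the combination of the next two lemmas, whose estimates are uniform in the same sense.

\subsection{What happens at late times}

\begin{lmm}\label{lmm:late}
As $R\to\infty$, $\sup_{t\in[T,2T+1]}\prob_{t,x_1}(\tau_0>6T)\to0$.
\end{lmm}

\begin{proof}
Start from $x_1$ at a time $t_1\in[T,2T+1]$. Stop when the process leaves $(0,R+1)$, or at time $t_1+T$. On this time interval $\beta_t=\beta_T+O(1)$. Put $\bar U(y)=\max\{H,\max_{[0,y]}U\}$ and
\[
F_1(t,x)=\int_0^xe^{\Phi_t(y)-\beta_t\bar U(y)}\,dy,\qquad
F_2(t,x)=\int_0^x\int_y^{R+1}e^{\Phi_t(y)-\Phi_t(z)}\,dz\,dy .
\]
The function $\bar U$ is Lipschitz, non-decreasing, and at least $U$. So $\partial_tF_1\leq0$ and $L_tF_1\leq0$ almost everywhere, and $F_1$ is a supermartingale along the stopped process. We have $F_1(t_1,x_1)\leq Re^{-(b+1)\beta_{t_1}}$. On $[R,R+1]$ we have $U\geq\bar U-b$, so $F_1(t,R+1)\geq(R+2)^{1-d}e^{-b\beta_t}$. The probability of stopping at $R+1$ is therefore at most $CR^de^{-\beta_T}$. This tends to $0$ because $K>cd$.

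By \eqref{eq:mono} and the choice of $K$, $0\leq F_2\leq CR^{d+1}e^{b\beta_T}=o(T)$. Moreover $L_tF_2=-1/2$ and $\partial_tF_2\leq b\beta'_tF_2=o(1)$. By It\^o's formula, the expected time before stopping is $o(T)$. So the process is stopped at $0$ with probability tending to $1$.
\end{proof}

\subsection{The dual diffusion}

\begin{lmm}\label{lmm:dual}
We have
\[
\prob_{0,x_0}(\tau_0>6T)\leq C\sup_{t\in[T,2T+1]}\prob_{t,x_1}(\tau_0>6T)+\frac{C}{(H-a\ln\ln R-C)_+}.
\]
\end{lmm}

\begin{proof}
Let $\chi$ be smooth, odd, non-decreasing, and equal to $1$ near $+\infty$. Let $u$ be the bounded solution of $\partial_tu+L_tu=0$ on $[0,6T]\times\R$ with $u(6T,\cdot)=\chi$. It is odd in $x$. For $x>0$, it is the expectation of $\chi$ at the terminal position, restricted to $\{\tau_0>6T\}$. So
\[
0\leq u(t,x)\leq\prob_{t,x}(\tau_0>6T),
\]
and $u(0,x_0)\to\prob_{0,x_0}(\tau_0>6T)$ when $\chi$ tends to the sign function. It suffices to bound $u(0,x_0)$ independently of $\chi$.

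\emph{A measure on dual paths.} Let $q=\partial_xu$. Following Siegmund's duality \cite{Sie76}, let $Z$ solve
\[
dZ_t=dB_t+\tfrac12\partial_x\Phi_t(Z_t)\,dt,\qquad Z_0\text{ uniform on }[0,x_0].
\]
In this proof all heats are evaluated along $Z$. The function $j=e^{-\Phi}q$ satisfies
\[
\partial_tj+\tfrac12e^{-\Phi}\partial_x(e^{\Phi}\partial_xj)+(\partial_t\Phi)j=0 .
\]
Hence $e^{-Q^\Phi_t}q(t,Z_t)$ is a bounded martingale, for any starting time and point. In particular $q\geq0$, since $\chi'\geq0$. Let $\dual$ be the measure whose density with respect to the law of $Z$, up to time $t\leq 6T$, is $x_0e^{-Q^\Phi_t}q(t,Z_t)$. Its total mass is $\int_0^{x_0}q(0,x)\,dx=u(0,x_0)$.

Write $Q_t=Q^{\beta U}_t=Q^\Phi_t+J(Z_t)-J(Z_0)$. Lemma \ref{lmm:key} applies to $Z$, with $-\Phi$ in place of $\Phi$. It gives
\begin{align}
\dual(|Z_t|\leq x_1)&\leq C\int_{-x_1}^{x_1}q(t,x)\,dx=2Cu(t,x_1),\label{eq:dualA}\\
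\dual\bigl[e^{Q_t/2}\bigr]&\leq x_0\,\esp\bigl[e^{-Q^\Phi_t/2}e^{J(Z_t)/2}q(t,Z_t)\bigr]\leq C\Bigl(\int_0^\infty q^2e^{J-2x/\sqrt{1+t}}\,dx\Bigr)^{1/2}.\label{eq:dualB}
\end{align}

\emph{An energy estimate.} Let $I=[t_0,2t_0+1]\subset[0,6T]$ and $\ell=\sqrt{1+t_0}$, so that $|I|=\ell^2$. The function $m(x)=\inf_{y\geq x}U(y)$ is Lipschitz and non-decreasing on $\R_+$, and $0\leq U-m\leq b$. Put $\omega=\exp(-\Phi_t+\beta_tm-x/\ell)$. An integration by parts on $\R_+$, using $u(t,0)=0$, gives
\begin{align*}
\frac{d}{dt}\int u^2\omega&=\int q^2\omega+\int uq\Bigl(\beta_tm'-\frac1\ell\Bigr)\omega-\beta'_t\int(U-m)u^2\omega\\
&\geq\frac12\int q^2\omega-\Bigl(\frac{1}{2\ell^2}+b\beta'_t\Bigr)\int u^2\omega ,
\end{align*}
because $uqm'\geq0$. Since $\int u^2\omega\leq\int(1+x)^{d-1}e^{-x/\ell}dx\leq C\ell^d$, we get $\int_I\int q^2\omega\leq C\ell^d$. For $t\in I$ we have $\omega\geq e^{-b\beta_t}e^{J-2x/\sqrt{1+t}}$, so \eqref{eq:dualB} yields
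\[
\frac1{|I|}\int_Ie^{-b\beta_t}\,\dual\bigl[e^{Q_t/2}\bigr]^2dt\leq C\ell^{d-2}.
\]
Using $z_+\leq2e^{z/2}$, we deduce that
\begin{equation}\label{eq:dualxi}
\frac1{|I|}\int_I\dual[\xi_t]\,dt\leq C,\qquad\text{where}\quad\xi_t=\Bigl(Q_t-b\beta_t-\frac{d-2}{2}\ln(1+t)\Bigr)_+ .
\end{equation}

\emph{Conclusion.} Let $\Xi=\int_0^{2T+1}\xi_t\beta'_t\beta_t^{-2}dt$. On $[2^i-1,2^{i+1}-1]$ we have $\beta'/\beta^2\leq C2^{-i}(1+i)^{-2}$. Summing \eqref{eq:dualxi} over these intervals gives $\dual[\Xi]\leq C$. By \eqref{eq:beta}, $Q_t\leq a\beta_t+C\ln(2+\beta_t)+\xi_t$. Identity \eqref{eq:heat} then shows that
\[
U(Z_t)\leq a\ln\ln R+C+\xi_t/\beta_0+\Xi\qquad\text{for }t\in[T,2T+1].
\]
Now $|Z_t|>x_1$ implies $U(Z_t)\geq H-2b-1$. By Markov's inequality and \eqref{eq:dualxi}, the average of $\dual(|Z_t|>x_1)$ over $t\in[T,2T+1]$ is at most $C/(H-a\ln\ln R-C)_+$. Adding \eqref{eq:dualA} gives the required bound on the total mass $u(0,x_0)$.
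\end{proof}

\section{Potentials that let the process escape}\label{sec:examples}

Our potentials are staircases with a thin barrier at each step. A barrier is almost transparent when the process reaches it, and becomes opaque as the temperature drops, so the process cannot come back. Decreasing conductances are known to be able to push a random walk outwards; see \cite[Example 4.5]{ABGK20} and \cite{LP26}. Here the whole time dependence comes from $\beta$, and the steps must be tuned up to summable errors.

\subsection{A radial staircase}

Let $0<b\leq c$ and $a=\frac{c(d-2)}2+b>0$. We write $\beta(t)$ for $\beta_t$ when convenient. For large $n$, define
\[
r_n=e^{n^2},\quad T_n=e^{2n^2+(2d+7)n},\quad\Delta_n=\frac{2a}{n}-\frac1{n^{3/2}},\quad
\delta_n=\frac{T_n}{n^2r_n}\,e^{-(b+\Delta_n)\beta(T_n)} .
\]
By \eqref{eq:beta}, $c\beta(T_n)=\ln T_n+O(\ln n)$. Hence
\begin{equation}\label{eq:step}
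\Delta_n\beta(T_n)=\Bigl(2d-4+\frac{4b}{c}\Bigr)n-\frac2c\sqrt n+O(1),\qquad
\ln\delta_n=\Bigl(1-\frac{2b}{c}\Bigr)n^2+O(n).
\end{equation}
Fix $n_0\geq2$ such that $\Delta_n>0$, $\Delta_n\beta(T_n)\leq2dn$ and $\delta_n<r_n/4$ for all $n\geq n_0$. Let $H_{n_0}=1$ and $H_n=H_{n-1}+\Delta_n$ for $n>n_0$. We choose:
\begin{itemize}
\item a smooth non-decreasing function $W$ on $\R_+$, equal to $r^2$ near $0$ and to $H_n$ on $[r_n,r_{n+1}-\delta_{n+1}]$ for $n\geq n_0$;
\item smooth functions $\psi_n\geq0$, supported in $[r_n-\delta_n,r_n+2\delta_n]$, equal to $1$ on $[r_n,r_n+\delta_n]$, and monotone on each side of this interval.
\end{itemize}
The potential is
\[
V(x)=W(|x|)+b\sum_{n\geq n_0}\psi_n(|x|).
\]
It has $\ds=b$. Since $H_n=2a\ln n+O(1)$, we have $V(x)=a\ln\ln|x|+O(1)$. We view $V$ as a function of the radius. Away from $0$, the generator of $|Y|$ is
\[
L_t=\tfrac12r^{1-d}e^{\beta_tV}\partial_r\bigl(r^{d-1}e^{-\beta_tV}\partial_r\bigr).
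\]

\begin{lmm}[No return]\label{lmm:noreturn}
Start at a time in $[T_{n-1},T_n]$ from a radius at least $2r_n$. The probability that $|Y|$ hits $r_n$ by time $T_{n+1}$ is at most $\exp(-\frac2c\sqrt n+O(\ln n))$.
\end{lmm}

\begin{proof}
Let $\chi$ be smooth and non-increasing, equal to $1$ up to $r_{n+1}/4$ and to $0$ beyond $r_{n+1}/2$, with $|\chi'|\leq C/r_{n+1}$. For $r\geq r_n$, put
\[
F(t,r)=\frac1{\delta_n}\int_r^\infty\chi(y)\Bigl(\frac{r_n}{y}\Bigr)^{d-1}e^{\beta_t(V(y)-H_n-b)}\,dy .
\]
We have $V\leq H_n+b$ on $[r_n,r_{n+1}/2]$, so $\partial_tF\leq0$. We have $V=H_n$ on $[2r_n,r_{n+1}/2]$, so
\[
L_tF=-\frac{\chi'(r)}{2\delta_n}\Bigl(\frac{r_n}{r}\Bigr)^{d-1}e^{-b\beta_t}\leq\frac{Cr_n^{d-1}}{\delta_nr_{n+1}^d}e^{-b\beta_t},
\qquad F(t,r)\leq\frac{r_{n+1}}{\delta_n}e^{-b\beta_t}\ \text{ for }r\geq2r_n .
\]
Finally $F(t,r_n)\geq2^{1-d}$. By It\^o's formula, the probability is at most a constant times
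\[
\frac{r_{n+1}}{\delta_n}e^{-b\beta(T_{n-1})}+\frac{r_n^{d-1}}{\delta_nr_{n+1}^d}\int_{T_{n-1}}^{T_{n+1}}e^{-b\beta_t}\,dt .
\]
The logarithm of the first term is
\[
\ln\frac{n^2r_nr_{n+1}}{T_n}+\Delta_n\beta(T_n)+b\bigl(\beta(T_n)-\beta(T_{n-1})\bigr)\leq-(2d+5)n+2dn+4n+O(\ln n),
\]
which equals $-n+O(\ln n)$. Since $b\leq c$, the integral in the second term is at most $n^{O(1)}T_{n+1}^{1-b/c}$. So this term is at most
\[
n^{O(1)}\Bigl(\frac{r_n}{r_{n+1}}\Bigr)^d\Bigl(\frac{T_{n+1}}{T_n}\Bigr)^{1-b/c}e^{\Delta_n\beta(T_n)}
=\exp\Bigl(-2dn+4\Bigl(1-\frac bc\Bigr)n+\Delta_n\beta(T_n)+O(\ln n)\Bigr).
\]
By \eqref{eq:step} the terms linear in $n$ cancel, leaving $-\frac2c\sqrt n+O(\ln n)$.
\end{proof}

\begin{lmm}[Advance]\label{lmm:advance}
Uniformly in the position at time $T_n/2$, the probability that $|Y|$ stays in $(r_{n-1},2r_n)$ throughout $[T_n/2,T_n]$ is $O(n^{-2})$.
\end{lmm}

\begin{proof}
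For $r\in[r_{n-1},2r_n]$ and $t\in[T_n/2,T_n]$, let
\[
F(t,r)=\int_{r_{n-1}}^r\int_{r_{n-1}}^y\Bigl(\frac zy\Bigr)^{d-1}e^{\beta_t(V(y)-V(z))}\,dz\,dy ,
\]
so that $L_tF=1/2$. In this integral $|V(y)-V(z)|\leq b+\Delta_n$. Moreover $V(y)-V(z)\leq\Delta_n$, unless $y\in[r_n-\delta_n,r_n+2\delta_n]$. Hence
\[
0\leq F\leq C\bigl(r_n^2+\delta_nr_ne^{b\beta(T_n)}\bigr)e^{\Delta_n\beta(T_n)}\leq CT_n/n^2,\qquad|\partial_tF|\leq C\beta'_tF\leq C/n^2 .
\]
For large $n$ we get $(\partial_t+L_t)F\geq1/4$. So the expected time spent in $[T_n/2,T_n]$ before leaving the interval is at most $CT_n/n^2$, and Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}, part 1]
Let $\tau_n=\inf\{t\geq T_{n-1}:|Y_t|\geq2r_n\}$ and
\[
E_n=\{\tau_n\leq T_n\text{ and }|Y|>r_n\text{ on }[\tau_n,T_{n+1}]\}.
\]
On $E_n\cap\{\tau_{n+1}>T_{n+1}\}$, the radius stays in $(r_n,2r_{n+1})$ throughout $[T_{n+1}/2,T_{n+1}]$. The two lemmas and the strong Markov property thus give $\prob(E_n\setminus E_{n+1})=O(n^{-2})$.

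Start at time $T_{m-1}$ from a radius at least $2r_m$, with $m$ large. Then $\prob(E_m)$ is close to $1$ by Lemma \ref{lmm:noreturn}, so $\prob(\bigcap_{n\geq m}E_n)\geq1/2$. On this event $|Y_t|\to\infty$. By Lemma \ref{lmm:basic}, the process escapes with positive probability from any initial law.
\end{proof}

\subsection{Piercing the barriers}

Now let $d\geq2$ and $b=c$, so that $a=cd/2$. The previous potential has $\ds=c$. We remove its wells by making a small hole in each barrier.

\begin{proof}[Proof of Theorem \ref{thm:examples}, part 2]
Let $\vartheta$ be smooth and non-decreasing, with $\vartheta(0)=0$ and $\vartheta=1$ on $[1,\infty)$. For positive numbers $\eta_n$ to be chosen, let
\[
V^\infty(x)=W(|x|)+c\sum_{n\geq n_0}\psi_n(|x|)\,\vartheta\Bigl(\frac{1-x\cdot e_1/|x|}{\eta_n}\Bigr).
\]
This potential is smooth, and equals $\frac{cd}{2}\ln\ln|x|+O(1)$. It does not increase along the path that goes from $x$ to $|x|e_1$ on a great circle, then straight to $0$. So $\ds=0$.

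Let $V^n$ be the potential in which only the barriers of index at most $n$ are pierced. Let $\prob^n$ be the law of the corresponding process, started from a fixed density in $C_c^\infty$. Let $E=\{|Y_t|\to\infty\}$. By part 1, there is $\alpha>0$ with $\prob^{n_0-1}(E)>\alpha$. We choose inductively $\eta_n$ and $t_n\geq n$ so that
\begin{equation}\label{eq:induction}
\prob^n(E)>\alpha,\qquad\prob^n(|Y_{t_i}|>i)>\alpha\quad\text{for }n_0\leq i\leq n .
\end{equation}
Assume that this holds for $n-1$. For $t_n$ large enough, the event
\[
E'=E\cap\{|Y_t|>2r_n\text{ for all }t\geq t_n\}
\]
satisfies $\prob^{n-1}(E')>\alpha$. Since $V^n=V^{n-1}$ outside the ball of radius $2r_n$, the conditional probability of $E'$ given $Y_{t_n}$ is the same function for both potentials, whatever $\eta_n$. As $\eta_n\to0$, the measure of $\{V^n\neq V^{n-1}\}$ tends to $0$. By Lemma \ref{lmm:stability}, for small $\eta_n$ we have $\prob^n(E')>\alpha$, and the inequalities at the times $t_i$, $i<n$, persist. This gives \eqref{eq:induction}.

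The potentials $V^n$ and $V^\infty$ agree on the ball of radius $r_n$, and the process driven by $V^\infty$ does not explode. Letting $n\to\infty$, we get $\prob^\infty(|Y_{t_i}|>i)\geq\alpha$ for all $i\geq n_0$. So this process does not converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Assume the second condition, and let $V$ be as in the first. For large $r$, every path from $\{|x|\geq r\}$ to a global minimizer crosses the sphere of radius $r$. So $V\geq g(r)-\ds$ on $\{|x|\geq r\}$, and $v(g(r)-\ds-1)\leq Cr^d$. Thus $\G(cd/2)$ holds, and Theorem \ref{thm:main} applies.

If the second condition fails, then $V^\infty+C\geq g(|\cdot|)$ at infinity for some constant $C$. Adding a constant to the potential does not change the process, so the first condition fails.
\end{proof}

\subsection{Some remarks}

For radial potentials with $\ds=0$, Theorem \ref{thm:radial} gives the constant $c(d-2)/2$ of \cite{FMT21} under an integrated condition. For $d\geq3$, the example of \cite{FMT21} shows that this constant cannot be lowered. For non-radial potentials, the pointwise conditions on $\grad V$ used in \cite{FMT21} cover some potentials that violate $\G(cd/2)$, and our results do not replace them.

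If $d\geq2$ and $b<c/2$, then $\delta_n\to\infty$ by \eqref{eq:step}, and the radial example can be chosen with $\grad V\to0$ at infinity. Among potentials with a bounded gradient, as in \cite{Zit08}, the critical constant therefore lies between $c(d-1)/2$ and $cd/2$. We do not know its value. We have not considered the borderline schedule $c=\ds$ either; see \cite{WZ26} for recent work on critical cooling in strongly confining potentials.

\appendix

\section{A defective Poincar\'e inequality}\label{sec:poincare}

The following variant of the path argument of \cite{HKS89} does not compare distinct global minimizers. This is why $\ds$ appears instead of $c_*$.

\begin{lmm}\label{lmm:poincare}
Let $V$ be a potential with $\min V=0$, and let $\Lambda$ be a ball, $D>\ds$ and $\eta>0$. There is a constant $C_1$ such that, for all $\beta\geq0$ and $f\in H^1_0(\Lambda)$,
\[
\int f^2e^{-\beta V}\leq C_1e^{D\beta}\int|\grad f|^2e^{-\beta V}+C_1e^{\eta\beta}\Bigl(\int|f|e^{-\beta V}\Bigr)^2 .
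\]
\end{lmm}

\begin{proof}
Extend $f$ by zero, and choose $\epsilon>0$ with $\ds+2\epsilon\leq D$ and $3\epsilon\leq\eta$. Each $x\in\bar\Lambda$ is joined to a global minimizer by a path on which $V<V(x)+\ds+\epsilon$. Cover this path by a connected finite union $O_x$ of open balls on which the same bound holds. Inside $O_x$, choose an open ball $A_x\ni x$ on which $V>V(x)-\epsilon$, and a ball $A'_x$ on which $V<\epsilon$. The Poincar\'e inequality on each ball, and a comparison of the means on overlapping balls, give
\[
\int_{O_x}f^2\leq C_x\int_{O_x}|\grad f|^2+C_x\Bigl(\int_{A'_x}|f|\Bigr)^2 .
\]
Inserting the weights, we get
\[
\int_{A_x}f^2e^{-\beta V}\leq C_xe^{(\ds+2\epsilon)\beta}\int|\grad f|^2e^{-\beta V}+C_xe^{3\epsilon\beta}\Bigl(\int|f|e^{-\beta V}\Bigr)^2 .
\]
Finitely many balls $A_x$ cover $\bar\Lambda$.
\end{proof}

\section{Regularity and stability of the process}

\subsection{Non-explosion and approximation}\label{sec:regularity}

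We prove Lemma \ref{lmm:basic} and the last assertion of Lemma \ref{lmm:key}. For smooth potentials, non-explosion is already in \cite{FT21}.

The drift is locally bounded, so Girsanov's theorem gives a unique weak solution up to explosion, which is strong Markov. Let $V_k\geq0$ be a mollification of $\min\{V,k\}$ at scale $1/k$. It is smooth and constant outside a compact set, and $V_k\to V$ in $C^1$ on compact sets. By Girsanov's theorem again, the corresponding processes, stopped on leaving a fixed ball, converge in total variation on bounded time intervals.

Start at time $s$ from a bounded, compactly supported density, and fix $T>s$. For the process driven by $V_k$, put $\zeta_t=(Q_t+2S_t/\sqrt{1+t})_+$. By \eqref{eq:keyB}, $\esp\zeta_t$ is bounded uniformly in $k$ and $t\in[s,T]$. Since $V_k\geq0$, identity \eqref{eq:heat} gives
\[
\frac{2S_T}{\sqrt{1+T}}\leq\zeta_T-Q_T\leq\zeta_T+\beta_T\Bigl(V_k(Y_s)+\int_s^T\zeta_t\frac{\beta'_t}{\beta_t^2}\,dt\Bigr).
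\]
So $\esp S_T$ is bounded uniformly in $k$. Hence the process driven by $V$ does not explode, for every starting time and almost every starting point.

Now start from any point at time $s$. For $s'>s$, the law of $Y_{s'}$ before explosion is absolutely continuous. So explosion can only occur by time $s'$, and letting $s'\downarrow s$ shows that it does not occur. The law of the process is then equivalent to Wiener measure on bounded time intervals. This completes the proof of Lemma \ref{lmm:basic}.

It follows that the unstopped processes also converge in total variation on bounded time intervals. The heat of $\beta V_k$ converges to that of $\beta V$ along every continuous path. Thus \eqref{eq:keyA} and \eqref{eq:keyB} pass to the limit, by truncation of the integrands and monotone convergence.

\subsection{Changing the potential on a small set}

\begin{lmm}\label{lmm:stability}
Let $V$ and $V^{(k)}$, $k\geq1$, be smooth potentials. Suppose that the $V^{(k)}$ are bounded on compact sets, uniformly in $k$, and that the measure of $A_k=\{V^{(k)}\neq V\}$ tends to $0$. Start the corresponding processes $Y$ and $Y^k$ from the same density $p\in C_c^\infty$. Then, for every $T>0$ and every bounded measurable $\phi\geq0$,
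\[
\liminf_{k\to\infty}\esp\,\phi(Y^k_T)\geq\esp\,\phi(Y_T).
\]
\end{lmm}

\begin{proof}
Kill the processes outside an open ball $\Lambda$ containing the support of $p$. Let $p_t$ and $p^k_t=f^k_tw^k_t$ be their densities, where $w^k_t=e^{-\beta_tV^{(k)}}$, and let $w_t=e^{-\beta_tV}$. On $[0,T]\times\Lambda$ the weights are uniformly bounded above and below. By \eqref{eq:energy} and Gronwall's lemma, $f^k$ is bounded in $L^\infty([0,T];L^2(\Lambda))$ and in $L^2([0,T];H^1_0(\Lambda))$.

Suppose first that $\phi\in C_c^\infty(\Lambda)$. Let $L_t$ be the generator of $Y$, and let $u$ solve $\partial_tu+L_tu=0$, with $u(T,\cdot)=\phi$ and $u=0$ on $\partial\Lambda$. This function is smooth on $[0,T]\times\bar\Lambda$. Two integrations by parts give
\[
\frac{d}{dt}\int u\,p^k_t=-\int w^k\Bigl(f^kL_tu+\frac12\grad f^k\cdot\grad u\Bigr),\qquad
0=\int w\Bigl(f^kL_tu+\frac12\grad f^k\cdot\grad u\Bigr).
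\]
We add these identities and integrate in time. Since $w-w^k$ is bounded and vanishes outside $A_k$, and since $\int u(0,\cdot)\,p=\int\phi\,p_T$, we obtain
\[
\Bigl|\int\phi\,p^k_T-\int\phi\,p_T\Bigr|\leq C|A_k|^{1/2}.
\]
As $p^k_T$ is bounded in $L^2(\Lambda)$, the convergence $\int\phi\,p^k_T\to\int\phi\,p_T$ extends to all $\phi\in L^2(\Lambda)$. For bounded $\phi\geq0$ this gives $\liminf_k\esp\,\phi(Y^k_T)\geq\esp[\phi(Y_T);\tau_\Lambda>T]$, and we let $\Lambda\uparrow\R^d$.
\end{proof}

\tableofcontents

\end{document}
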